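\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dk}{\underline{d\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{On global uniqueness in nonlinear imaging with fractional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of the nonlinearity coefficient $\kappa(x)$ in the fractionally damped Westervelt equation from the time trace of a single experiment. Kaltenbacher and Rundell proved that the linearisation of this problem at $\kappa=0$ is injective, given a separable excitation and data for all positive times. We prove injectivity of the nonlinear map itself, among all bounded coefficients. For damping of diffusive type an arbitrarily short record suffices, provided the excitation is switched on like $\exp(-t^{-N})$ with $N$ above an explicit threshold. For the Caputo--Wismer model this threshold is sharp: at the critical exponent the linearised map can be injective while the nonlinear one is not. For all damping models, including those with finite speed of propagation, we construct one excitation whose trace at one point determines $\kappa$ in up to three space dimensions and in the optimal time.
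\end{abstract}

\noindent{\small{\bf Keywords:} inverse problems, Westervelt equation, fractional damping, single measurement.\\
{\bf AMS classification:} 35R30, 35R11, 35L72.}

\section{Introduction}

The acoustic nonlinearity of tissue enters the attenuated Westervelt equation
\begin{equation}\label{west}
u_{tt}-c_0^2\triangle u+Du=\kappa(x)(u^2)_{tt}+r\quad\mbox{in }\Omega\times(0,T)
\end{equation}
through the coefficient $\kappa$. Here $u$ is the pressure, which starts from rest, $c_0$ is the sound speed and $D$ is a fractional damping operator. The inverse problem is to find $\kappa$ from the trace
\begin{equation}\label{obs}
F(\kappa)=u|_{\Sigma\times(0,T)}
\end{equation}
produced by one source $r$. The set $\Sigma\subset\overline\Omega$ may be a surface or just a point. Since there is only one experiment, the data cannot be differentiated with respect to the source, and the usual way of removing the nonlinearity is not available.

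Kaltenbacher and Rundell treated this problem for classical damping in \cite{KR1} and for fractional damping in \cite{KR}. They choose $r$ so that the solution for $\kappa=0$ is a product $f(x)\chi(t)$. Their Theorem~4.1 in \cite{KR} states that $F'(0)$ is injective if $T=\infty$, if the eigenfunctions satisfy a rank condition on $\Sigma$, and if the Laplace transform of $(\chi^2)''$ does not vanish at the poles of the relaxation functions. Later work with one or a few sources gives local or linearised uniqueness. See \cite{K1} for a Jordan--Moore--Gibson--Thompson equation whose nonlinearity is switched off at small amplitudes, and \cite{K2,RK} for time-periodic problems. The global results that we know of use infinitely many experiments: a full boundary map in \cite{AUZ,AP}, and a source-to-solution map for space-fractional damping in \cite{LZ}.

We prove global uniqueness in $L^\infty(\Omega)$ from one experiment. The first three results below keep the product form of the excitation and the rank condition of \cite{KR}.
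\begin{itemize}
\item For diffusive damping, as defined in section~\ref{sec:problem}, $F$ is injective for every $T>0$ if $\chi$ starts at $t=0$ and $|\chi(t)|\le C\exp(-at^{-N})$ with $N>N_0$ (Theorem~\ref{th:main}). For the Caputo--Wismer model of order $\alpha$ the threshold is $N_0=(2-\alpha)/\alpha$.
\item For that model the statement fails at $N=N_0$, even though $F'(0)$ is injective (Theorem~\ref{th:counter}).
\item For every damping model, a Gaussian pulse observed on any half line $(-\infty,T)$ determines $\kappa$ (Theorem~\ref{th:main}).
\item For every damping model and every $x_0\in\Omega$ there is one excitation, starting from rest, whose trace at $x_0$ on $(0,T)$ determines $\kappa$ for all $T>T_0$. No rank condition is needed. The time $T_0$ is zero unless the speed of propagation is finite, and it cannot be reduced (Theorem~\ref{th:point}).
\end{itemize}
We also remove the condition at the poles from the linearised theorem of \cite{KR} (Theorem~\ref{th:lin}).

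The principle is that a gently starting signal passes through all small amplitudes. During the onset the cubic part of the response is so much smaller than the quadratic part that attenuation cannot make up the difference. One trace can therefore replace the second order linearisation of \cite{KLU,AUZ,LZ}. Packing infinitely many experiments into one source, as we do for the last result, is a known device for linear equations \cite{HLO,FK}. Observation at one point, with infinitely many inputs, was used for semilinear elliptic equations in \cite{ST}.

As in \cite{KR}, our sources are distributed over $\Omega$, and we do not address stability. We leave open whether a product excitation starting at $t=0$ gives nonlinear uniqueness for the non-diffusive models. Section~\ref{sec:forward} analyses the forward problem, section~\ref{sec:inj} proves injectivity, section~\ref{sec:counter} gives the counterexample and section~\ref{sec:point} treats observation at one point.

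\section{The Imaging Problem}\label{sec:problem}

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected $C^{1,1}$ domain. Let $c_0>0$ with $c_0,1/c_0\in L^\infty(\Omega)$, fix $c>0$, and put $\A=-(c_0^2/c^2)\triangle$. On each boundary component we impose a homogeneous Dirichlet condition, a Neumann condition, or a Robin condition with positive constant coefficient, not all of them Neumann. Then $\A$ is selfadjoint and positive definite in $L^2(\Omega)$ with weight $c^2/c_0^2$. Its domain $\mathcal D(\A)$ embeds compactly in $C(\overline\Omega)$, and $e^{-t\A}$ is positive and contractive on $L^\infty(\Omega)$. We write $\lambda_j$ for the distinct eigenvalues and $P_j$ for the eigenprojections.

Functions on $(0,T)$ are extended by zero to negative times, and fractional derivatives are based at $-\infty$. Equation \eqref{west} then reads $\omega(\A,\partial_t)u=\kappa(u^2)_{tt}+r$. We consider the two families of \cite{KR}.
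\begin{itemize}
\item Caputo--Wismer--Chen--Holm ({\sc cwch}), $D=b\A^\beta\partial_t^\alpha$:
\[\omega(\lambda,s)=s^2+b\lambda^\beta s^\alpha+c^2\lambda,\qquad b>0,\quad 0<\alpha\le1,\quad 0\le\beta\le1 .\]
The Caputo--Wismer model is the case $\beta=1$.
\item Fractional Zener ({\sc fz}), $D=b_1\A\partial_t^{\alpha_1}+b_2\partial_t^{\alpha_2+2}$:
\[\omega(\lambda,s)=b_2s^{2+\alpha_2}+s^2+b_1\lambda s^{\alpha_1}+c^2\lambda,\qquad 0<\alpha_2\le\alpha_1\le1,\]
with $b_2>0$ and $\delta:=b_1-b_2c^2\ge0$.
\end{itemize}
For {\sc fz}, and for {\sc cwch} with $\beta\in\{0,1\}$, the symbol factorises as
\begin{equation}\label{factor}
\omega(\lambda,s)=\omega_0(s)\bigl(k(s)^2+\lambda\bigr),\qquad k(s)>0\mbox{ for }s>0 .
\end{equation}

We call a model \emph{diffusive} in the following three cases, and attach to it an angle $\vartheta_0>\pi/2$:
\[
\begin{array}{ll}
\mbox{{\sc cwch} with }\alpha+2\beta>2: &\vartheta_0=\pi/(2-\alpha),\\[2pt]
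\mbox{{\sc cwch} with }\alpha+2\beta=2: &\vartheta_0=\sup\{\vartheta<\pi:\ z^2+bz^\alpha+c^2\ne0\mbox{ for }|\arg z|\le\vartheta\},\\[2pt]
\mbox{{\sc fz} with }\alpha_1>\alpha_2: &\vartheta_0=\pi/(2-\alpha_1+\alpha_2).
\end{array}
\]
In the second case $\vartheta_0>\pi/2$ because the imaginary part of $z^2+bz^\alpha+c^2$ is positive for $0<\arg z\le\pi/2$. The critical exponent of a diffusive model is
\[N_0=\frac{\pi}{2\vartheta_0-\pi}.\]
For all other models we set $\vartheta_0=\pi/2$.

An excitation is specified by the solution $u_0$ for $\kappa=0$, so that $r=\omega(\A,\partial_t)u_0$. In section~\ref{sec:inj} we assume, following \cite{KR}, that
\begin{gather}
u_0(x,t)=f(x)\chi(t),\qquad f\in\mathcal D(\A),\quad f\ne0\mbox{ a.e.},\label{sep}\\
\mbox{no eigenfunction of $\A$ vanishes identically on }\Sigma.\label{rank}
\end{gather}
Condition \eqref{rank} is equivalent to the rank condition of \cite{KR}. By unique continuation it holds if $\Sigma$ contains an open subset of $\Omega$ or of the non-Dirichlet boundary. In one dimension a non-Dirichlet endpoint suffices.

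\section{Analysis of the forward problem}\label{sec:forward}

\subsection{The linear operator}

\begin{lemma}\label{lem:symbol}
The following bounds hold with some $\eps>0$, uniformly in $\lambda>0$.
\begin{enumerate}
\item[(a)] If the model is diffusive and $\vartheta<\vartheta_0$, there is $R$ such that $|\omega|\ge\eps(|s|^2+\lambda)$ for $|s|\ge R$, $|\arg s|\le\vartheta$.
\item[(b)] For every model there is $\sigma\ge2$ such that $|s|\,|\omega|\ge\eps(|s|^2+\lambda)$ for $\Re s\ge\sigma-1$.
\item[(c)] For {\sc fz} we also have $|\omega|\ge\eps|s|^2$ on this half plane, except possibly if
\begin{equation}\label{degenerate}
\alpha_1=\alpha_2<1\quad\mbox{and}\quad\delta=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For {\sc cwch} write $\omega=z_1+z_2+z_3$ with $z_1=s^2$, $z_2=b\lambda^\beta s^\alpha$, $z_3=c^2\lambda$. Let $\alpha+2\beta>2$. The angles between $z_2$ and $z_1$, and between $z_2$ and $z_3$, stay away from $\pi$. Hence $|z_i+z_2|\ge\eps(|z_i|+|z_2|)$ for $i=1,3$. Moreover $\min\{|z_1|,|z_3|\}\le|z_1|^{1-\beta}|z_3|^\beta=o(|z_2|)$ as $|s|\to\infty$, uniformly in $\lambda$, and the bound follows. If $\alpha+2\beta=2$, use $\omega=\lambda(z^2+bz^\alpha+c^2)$ with $z=s/\sqrt\lambda$. For {\sc fz} we have $\omega_0=b_1s^{\alpha_1}+c^2$ and $k^2\sim(b_2/b_1)s^{2+\alpha_2-\alpha_1}$. So $\arg k^2$ stays away from $\pm\pi$, and
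\begin{equation}\label{ksector}
|k^2+\lambda|\ge\eps(|k|^2+\lambda),
\end{equation}
which gives (a). Inequality \eqref{ksector} also holds for {\sc cwch} with $\beta=1$, where $k^2\sim s^{2-\alpha}/b$.

(b), (c) Diffusive models are covered by (a). Otherwise let $\Re s\ge1$. For {\sc cwch}, and for {\sc fz} with $\alpha_1=\alpha_2=\alpha$, we have respectively
\[
\frac\omega s=s+\frac{c^2\lambda}s+b\lambda^\beta s^{\alpha-1},\qquad
\frac{\omega}{s(b_2s^\alpha+1)}=s+\frac{c^2\lambda}s+\frac{\delta\lambda}{b_2s+s^{1-\alpha}} .
\]
Both real parts are at least $1+c^2\lambda|s|^{-2}$. This gives (b), and also (c) for $\alpha=1$. If $\alpha<1$ and $\delta>0$, the last fraction has real part at least $\eps\lambda|s|^{-1-\alpha}$, so $\lambda\le C|\omega|$. Then $|s|^{2+\alpha}\le C(|\omega|+\lambda|s|^\alpha)\le C|s|^\alpha|\omega|$.
\end{proof}

By (b), $s^{-3}\omega(\A,s)^{-1}$ is the Laplace transform of a continuous family $E(t):L^2(\Omega)\to\mathcal D(\A)$ that vanishes for $t\le0$ and satisfies $\|E(t)\|\le Ce^{(\sigma-1)t}$. The causal operator
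\[Sv=E*\partial_t^5v\]
has the symbol $s^2\omega(\A,s)^{-1}$. Our equation and the linearised forward map become
\begin{equation}\label{inteq}
u=u_0+S[\kappa u^2],\qquad F'(0)\dk=S[\dk\,u_0^2]\big|_\Sigma .
\end{equation}

Let $\U$ be the space of smooth functions $(-\infty,T]\to L^\infty(\Omega)$ whose derivatives all decay faster than any exponential as $t\to-\infty$. It contains the smooth functions that vanish for $t\le0$. Unless stated otherwise, $u_0\in\U$ is smooth with values in $\mathcal D(\A)$. Put
\[|v|_{m,t}=\max_{j\le m}\ \sup_{t'\le t}\ e^{-\sigma t'}\|\partial_t^jv(t')\|_{L^\infty(\Omega)} .\]
For $v,w\in\U$, $t\le T$ and $\eps\in(0,1)$ we have
\begin{equation}\label{three}
|Sv|_{m,t}\le C|v|_{m+5,t},\qquad |vw|_{m,t}\le C|v|_{m,t}|w|_{m,t},\qquad |v|_{m,t}\le C|v|_{0,t}^{1-\eps},
\end{equation}
with constants independent of $t$. The last estimate is the Landau--Kolmogorov inequality on a half line, $|v|_{m,t}\le C|v|_{0,t}^{1-m/n}|v|_{n,T}^{m/n}$, with $n$ large. Its constant depends on $v$ only through a bound for $|v|_{n,T}$.

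\subsection{Existence for bounded coefficients}

We exclude \eqref{degenerate} in this subsection. The estimates use only time derivatives, so $\kappa$ need not be smooth. Scaling $u_0$ and $u$ by a constant, we may assume $\|\kappa\|_{L^\infty}\le1$.

Let $\Pi=P_1+\dots+P_n$. Multiply $u_0$ by $\zeta(t+n)$, where $\zeta$ is a smooth step from $0$ to $1$ on $[0,1]$, and consider the Galerkin equation
\[w=\Pi S[\kappa u^2],\qquad u=u_0+w .\]
On the range of $\Pi$, the operator $S$ is a convolution with a locally integrable kernel, plus the identity in the case {\sc cwch}. This is therefore a finite Volterra system, which has a smooth solution as long as $\|u\|_{L^\infty}\le1/4$. Write $\|v\|_{m,t}=\sum_{j\le m}\|e^{-\sigma\cdot}\partial_t^jv\|_{L^2(-\infty,t;L^2(\Omega))}$. We claim that there is $\eps_1>0$, independent of $j,m,n$, such that as long as $|u|_{6,t}\le\eps_1$,
\begin{align}
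|w|_{j,t}&\le C_j\,|u|_{\lfloor(j+5)/2\rfloor,t}\,\|u\|_{j+5,t},\label{estF}\\
\|w\|_{m,t}&\le C_m\,|u|_{\lfloor(m+1)/2\rfloor,t}\,\bigl(\|w\|_{m-1,t}+\|u_0\|_{m+1,t}\bigr),\qquad m\ge2.\label{estE}
\end{align}
Estimate \eqref{estF} follows from the bound on $E$ and Leibniz' rule. It holds even with $\mathcal D(\A)$ in place of $L^\infty(\Omega)$ on the left. For \eqref{estE} put $z=\partial_t^mw$. Integration in time gives $\|w\|_{m,t}\le C_m\|z\|_{0,t}$, so it suffices to bound $z$.

For {\sc fz}, Lemma~\ref{lem:symbol}(c) and Plancherel's theorem give $\|z\|_{0,t}\le C\|\partial_t^m(u^2)\|_{0,t}$ with $C$ independent of $m$. The term $2uz$ is absorbed on the left, and the other terms are bounded by the right hand side of \eqref{estE}.

For {\sc cwch} write $\partial_t^{m+1}(u^2)=2uz_t+2(m+1)u_tz+h$. Then $\|h\|_{0,t}$ is bounded by the right hand side of \eqref{estE}. Differentiating the equation $m-1$ times and testing with $z$ yields
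\[
\tfrac12\tfrac{d}{dt}\|\sqrt{1-2\kappa u}\,z\|_{L^2}^2+\bigl\langle(c^2\A+b\A^\beta\partial_t^\alpha)\partial_t^{m-1}w,z\bigr\rangle=\bigl\langle(2m+1)\kappa u_tz+\kappa h,z\bigr\rangle .
\]
The time integral of the second term is nonnegative, since the Abel kernel is of positive type (cf.\ \cite[Lemma 3.1]{KR}). Gronwall's inequality gives $\|z(t)\|_{L^2}\le C_m\int_{-\infty}^t\|h\|_{L^2}$. Hence $\|z\|_{0,t}\le C_m\|h\|_{0,t}$, which proves \eqref{estE}.

Take $m=12$ and $j=6$. If $\eps_1$ is small, the two estimates give $\|w\|_{12,t}\le\|u_0\|_{13,t}$ and $|w|_{6,t}\le C\|u_0\|_{13,t}$. For small $u_0$ it follows that $|u|_{6,t}\le\eps_1/2$, so the Galerkin solution exists up to $T$. For $m\ge13$ and $j=\lfloor(m+1)/2\rfloor$ we have $j+5\le m-1$ and $\lfloor(j+5)/2\rfloor<j$. By induction all norms are therefore bounded independently of $n$, and the Arzel\`a--Ascoli theorem gives a smooth solution of \eqref{inteq}. Each insertion into \eqref{inteq} doubles its exponential rate of decay at $-\infty$, so it lies in $\U$.

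\begin{proposition}\label{prop:exist}
Exclude \eqref{degenerate}. There is $\eps_0>0$, depending only on the model, on $\A$ and on an upper bound for $T$, such that \eqref{inteq} has a solution $u\in\U$ whenever
\[\|\kappa\|_{L^\infty}\bigl(|u_0|_{6,T}+\|u_0\|_{13,T}\bigr)\le\eps_0 .\]
If $u_0$ vanishes for $t\le0$, so does $u$.
\end{proposition}

In particular, if $u_0$ starts at $t=0$, every $\kappa\in L^\infty(\Omega)$ has a solution on some interval $(0,T)$. The difference $v$ of two solutions $u,\tilde u$ satisfies $v=S[qv]$ with $q=\kappa(u+\tilde u)$. Lemma~\ref{lem:symbol}(c) for {\sc fz}, and testing the once integrated equation with $v$ for {\sc cwch}, show that $v=0$ as long as $q$ is small. This needs only $u,\tilde u\in W^{1,\infty}(0,T;\mathcal D(\A))$, so our solutions agree with those of \cite{KR} near $t=0$. The uniqueness theorems below hold for any solutions in $\U$, also in the case \eqref{degenerate}.

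\subsection{The error of linearisation during the onset}

\begin{lemma}\label{lem:cubic}
Let $u\in\U$ solve \eqref{inteq} with $\kappa\in L^\infty(\Omega)$, and put $\eta(t)=|u_0|_{0,t}$. There is $\eta_0>0$ such that, for each $\eps\in(0,1)$,
\[\bigl|u-u_0-S[\kappa u_0^2]\bigr|_{0,t}\le C\eta(t)^{3-\eps}\qquad\mbox{whenever }\eta(t)\le\eta_0 .\]
Here $\eta_0$ and $C$ may depend on $\kappa$, $u_0$ and $u$, and $C$ on $\eps$, but neither depends on $t$.
\end{lemma}

\begin{proof}
By \eqref{three}, $|u-u_0|_{0,t}\le C|u|_{5,t}^2\le C|u|_{0,t}^{2-\eps}$ for every $\eps$. In particular $|u|_{0,t}\le\eta(t)+C|u|_{0,t}^{3/2}$. The function $t\mapsto|u|_{0,t}$ is continuous and tends to zero at $-\infty$. Hence $|u|_{0,t}\le2\eta(t)$ as long as $\eta(t)$ is small. Interpolating again gives $|u+u_0|_{5,t}\le C\eta^{1-\eps}$ and $|u-u_0|_{5,t}\le C\eta^{2-\eps}$ for every $\eps$. The function to be estimated equals $S[\kappa(u+u_0)(u-u_0)]$.
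\end{proof}

\section{Injectivity of the forward operator}\label{sec:inj}

For $g\in L^\infty(\Omega)$ and $x_0\in\overline\Omega$ define
\begin{equation}\label{H}
H(s)=s^2\bigl(\omega(\A,s)^{-1}g\bigr)(x_0)=s^2\sum_j\frac{a_{\lambda_j}}{\omega(\lambda_j,s)},\qquad a_{\lambda_j}=(P_jg)(x_0).
\end{equation}
Since $v\mapsto(\A^{-1}v)(x_0)$ is bounded on $L^2(\Omega)$, we have $\sum_j|a_{\lambda_j}|/\lambda_j<\infty$. The next lemma shows that fast decay of $H$ on the real axis already forces all coefficients to vanish. The separation of non-real poles in its proof is taken from \cite[Lemma 4.1]{KR}.

\begin{lemma}\label{lem:H}
Suppose that $|H(s)|\le Ce^{-\gamma(s)}$ for large real $s$, where $\gamma$ is nondecreasing and $\limsup_{s\to\infty}\gamma(s)/s^\theta>0$ for some $\theta>\pi/(2\vartheta_0)$. Then $(P_jg)(x_0)=0$ for all $j$.
\end{lemma}

\begin{proof}
We first show that $H\equiv0$. If the model is diffusive, choose $\vartheta\in(\pi/2,\vartheta_0)$ with $\rho:=\pi/(2\vartheta)<\theta$. Otherwise let $\rho=1$. Put $s=s_0+z^{1/\rho}$ with $s_0$ large. By Lemma~\ref{lem:symbol}, $\Psi(z)=H(s)/s^3$ is analytic and bounded for $\Re z>0$, and we may assume $|\Psi|\le1$. Apply the three lines theorem to $\Psi(x\sin\zeta)$ on the strip $0<\Re\zeta<\pi/2$. For $0<z<x$ it gives
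\[
\log|\Psi(z)|\le\frac2\pi\arcsin\frac zx\ \cdot\ \sup_{y\ge x}\log|\Psi(y)|\le\frac{2z}{\pi x}\bigl(C-\gamma(x^{1/\rho})\bigr).
\]
Since $\theta>\rho$, the right hand side tends to $-\infty$ along a sequence $x\to\infty$. So $H\equiv0$.

If \eqref{factor} holds, the meromorphic function $\mu\mapsto\sum_ja_{\lambda_j}/(\mu+\lambda_j)$ now vanishes on an interval, and all its residues are zero. This leaves {\sc cwch} with $0<\beta<1$. There the series \eqref{H} is meromorphic in $\mathbb C\setminus(-\infty,0]$, and in $\mathbb C$ if $\alpha=1$. A common zero of $\omega(\lambda,\cdot)$ and $\omega(\lambda',\cdot)$ with $\lambda\ne\lambda'$ satisfies $bs^\alpha(\lambda^\beta-\lambda'^\beta)=-c^2(\lambda-\lambda')$. Thus $s^\alpha<0$, and non-real zeros are never shared.

For $\alpha<1$ every $\lambda$ has a non-real zero. Indeed, $\omega$ is real on the curve
\[s=|s|e^{i\varphi},\qquad |s|^{2-\alpha}=-b\lambda^\beta\frac{\sin\alpha\varphi}{\sin2\varphi},\qquad \frac\pi2<\varphi\le\frac\pi{2-\alpha},\]
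and runs from $-\infty$ to $c^2\lambda$ along it. Hence all $a_\lambda$ vanish.

Finally let $\alpha=1$, and suppose that $\Lambda=\{\lambda_j:a_{\lambda_j}\ne0\}$ is not empty. The pole at a non-real or double zero cannot be cancelled by another term. So for $\lambda\in\Lambda$ the zeros are $-p_\pm(\lambda)$, where
\[p_\pm=c\sqrt\lambda\,\bigl(z\pm\sqrt{z^2-1}\bigr),\qquad z=b\lambda^{\beta-1/2}/(2c)>1 .\]
Each of them is shared with another element of $\Lambda$. It is shared with only one, because $\omega$ is strictly convex in $\lambda$ for $s<0$. If $\beta\le1/2$, then $p_-$ is strictly increasing and $p_-(\min\Lambda)$ cannot be shared, a contradiction.

If $\beta>1/2$, then $p_+$ is strictly increasing, and so is $p_-$ for large $\lambda$. Thus each $\lambda\in\Lambda$ has a successor $\lambda'>\lambda$ in $\Lambda$ with $p_-(\lambda')=p_+(\lambda)$, and each large element of $\Lambda$ is a successor. Comparing residues shows that $a_\lambda/(p_+-p_-)$ takes the same value at $\lambda$ and $\lambda'$. So $\Lambda$ is a finite union of infinite orbits, and $|a_\lambda|\asymp\lambda^\beta$ on $\Lambda$. Since $d\log\lambda'/d\log\lambda\to\beta/(1-\beta)>1$, the ratio of consecutive elements of $\Lambda$ tends to infinity. Therefore $(e^{-\A/\lambda}g)(x_0)=a_\lambda/e+o(\lambda^\beta)$ along $\Lambda$. This contradicts $\|e^{-t\A}g\|_{L^\infty}\le\|g\|_{L^\infty}$.
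\end{proof}

If the conclusion of the lemma holds for all $x_0\in\Sigma$, then \eqref{rank} gives $P_jg=0$ for all $j$, that is, $g=0$.

\subsection{The linearised problem}

Let $\chi$ be continuous on $[0,\infty)$ and of at most exponential growth, and put $g=\dk f^2$. For $x_0\in\Sigma$, the trace $F'(0)\dk$ is the fifth distributional derivative of $y_0=(E*g\chi^2)(x_0,\cdot)$, and $\hat y_0=s^{-5}H\widehat{\chi^2}$. If the trace vanishes for $t<T$, so does $y_0$. If $\chi\not\equiv0$ on $(0,T)$, there is $T'<T$ such that $\widehat{\chi^2}(s)\ge\eps e^{-sT'}$ for large real $s$. For $T=\infty$ this gives $H\equiv0$. For finite $T$ it gives $|H(s)|\le Cs^5e^{-(T-T')s}$, and Lemma~\ref{lem:H} applies with $\theta=1$ if the model is diffusive.

\begin{theorem}\label{th:lin}
Assume \eqref{sep} and \eqref{rank}, with $\chi$ continuous, of at most exponential growth and not identically zero on $(0,T)$. Then $F'(0)$ is injective on $L^\infty(\Omega)$ for every model if $T=\infty$, and for every diffusive model if $T<\infty$.
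\end{theorem}

\subsection{The nonlinear problem}

Now let $\chi\in\U$ and $Y(t)=\int_{-\infty}^t\chi^2$. We assume one of the following.
\begin{enumerate}
\item[(A)] The model is diffusive and $T>0$. The function $\chi$ vanishes for $t\le0$, but on no interval $(0,t)$ identically, and $|\chi(t)|\le C\exp(-at^{-N})$ for $t>0$, with $a>0$ and $N>N_0$.
\item[(B)] The model is arbitrary, and $\log Y(t)\sim-at^2$ as $t\to-\infty$, with $a>0$.
\end{enumerate}
Condition (B) holds for the modulated Gaussian pulses $\chi(t)=\chi_0e^{-at^2/2}\cos\xi t$, $\chi_0\ne0$. In both cases $e^{-\sigma t}\le C_\eps Y(t)^{-\eps}$ wherever $Y>0$. Interpolation \eqref{three} applied to $Y$ therefore gives $|\chi|_{0,t}^2\le C_\eps Y(t)^{1-\eps}$ for every $\eps\in(0,1)$.

Suppose that $\kappa$ and $\tilde\kappa$ produce the same trace. Put $g=(\kappa-\tilde\kappa)f^2$, fix $x_0\in\Sigma$, and let $y=S[g\chi^2](x_0,\cdot)$. Subtracting the estimates of Lemma~\ref{lem:cubic} for the two solutions, we find $t_1<T$ with $Y(t_1)>0$ and
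\begin{equation}\label{ysmall}
|y(t)|\le CY(t)^{5/4}\qquad\mbox{for }t\le t_1 .
\end{equation}
Cut off $\chi$ smoothly after $t_1$. By causality this does not affect \eqref{ysmall}. Now $y$ is defined on $\mathbb R$ and is $O(e^{\sigma t})$, and the two-sided Laplace transforms satisfy $\hat y=H\widehat{\chi^2}$ for $s>\sigma$. Define the concave function
\[\Phi(s)=\inf_{t\le t_1}\bigl(st-\log Y(t)\bigr),\qquad s>0 .\]
Since $\widehat{\chi^2}(s)\ge e^{-st}Y(t)$ for each $t\le t_1$, we have $\widehat{\chi^2}(s)\ge e^{-\Phi(s)}$. With $q=6/5$ we also have $e^{-st}Y(t)^q\le e^{-q\Phi(s/q)}$ for $t\le t_1$. As $Y^{5/4-q}$ is integrable on $(-\infty,t_1)$, it follows for $s\ge\sigma+1$ that
\[|\hat y(s)|\le C\int_{-\infty}^{t_1}e^{-st}Y(t)^{5/4}\,dt+Ce^{-st_1}\le Ce^{-q\Phi(s/q)} .\]
Hence
\[|H(s)|\le Ce^{-\gamma(s)},\qquad\gamma(s)=q\Phi(s/q)-\Phi(s).\]
The function $\gamma$ is nondecreasing because $\Phi$ is concave.

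In case (B), $\Phi(s)\sim-s^2/(4a)$ and $\gamma(s)\sim(1-1/q)s^2/(4a)$. Lemma~\ref{lem:H} applies with $\theta=2$.

In case (A) let $\theta=N/(N+1)$. The condition $N>N_0$ is equivalent to $\theta>\pi/(2\vartheta_0)$. The upper bound on $\chi$ gives $\Phi(s)\ge\eps s^\theta-C$, while $Y(t)>0$ for all $t>0$ gives $\Phi(s)/s\to0$. Summing a telescoping series, we obtain
\[\sum_{j\ge1}\frac{\gamma(q^js)}{q^js}=\frac{\Phi(s)}s\ge\eps s^{\theta-1}-\frac Cs .\]
This is impossible if $\limsup\gamma(s)/s^\theta\le0$. So Lemma~\ref{lem:H} applies again.

In both cases $g=0$, and we have proved our main result.

\begin{theorem}\label{th:main}
Assume \eqref{sep}, \eqref{rank} and either (A) or (B). Let $\kappa,\tilde\kappa\in L^\infty(\Omega)$, and let $u,\tilde u\in\U$ be corresponding solutions of \eqref{inteq}. If $u=\tilde u$ on $\Sigma\times(0,T)$ in case (A), or on $\Sigma\times(-\infty,T)$ in case (B), then $\kappa=\tilde\kappa$ almost everywhere.
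\end{theorem}

The coefficients need not be small, smooth or close to each other, and the excitation does not depend on them. In case (A) the solutions exist for small $T$ by Proposition~\ref{prop:exist}. So the germ of the trace at $t=0$ determines $\kappa$ among all bounded functions. For the classical damping $D=b\A\partial_t$ one may take $\chi(t)=\exp(-1/t^2)$.

\section{Loss of injectivity at the critical onset}\label{sec:counter}

One might expect $F$ to be injective whenever $F'(0)$ is. We show that this is false, already for $N=N_0$. Take the Caputo--Wismer model with any $\alpha\in(0,1]$, so that $k(s)=s/\sqrt{bs^\alpha+c^2}$ and $N_0=(2-\alpha)/\alpha$. Let $\Omega=(0,\pi)$, let $\A=-\partial_x^2$ with Dirichlet conditions, and let $f(x)=\sin x$. Take $\Sigma=\{x_0\}$ with $x_0/\pi$ irrational. Then \eqref{sep} and \eqref{rank} hold.

Fix $0<2\ell<\min\{x_0,\pi-x_0\}$ and a smooth function $h$ with $h=0$ on $[0,\ell]$ and $h'''>0$ on $(\ell,2\ell]$. Choose $g\in C_c^\infty(0,\pi)$ with
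\[g(x_0+y)=y-h(|y|)\quad\mbox{for }|y|\le2\ell,\]
and put $\kappa=g/f^2$. Since $g$ is odd about $x_0$ near that point, the quadratic response at $x_0$ is very weak. We shall choose $\chi$ so that the higher order responses cancel it exactly. Throughout, $0<T\le1$, functions of time vanish for $t\le0$, and $|\chi|_t=\max_{[0,t]}|\chi|$.

\subsection{Reduction to a Volterra equation}

Extend $f,g,\kappa$ and $u$ as odd $2\pi$-periodic functions of $x$. For a periodic function $v$ with Fourier coefficients $v_n(t)$, put $[v]_{l,t}=\sum_n(1+|n|)^l|v_n|_t$. These norms are submultiplicative. On the $n$th coefficient, $S$ acts as the identity minus convolution with a kernel $e_n$, where $\hat e_n=n^2/(k^2+n^2)$. Invert this transform along the boundary of $\{|s|\ge R/t,\ |\arg s|\le\vartheta\}$, with $\pi/2<\vartheta<\vartheta_0$. Using \eqref{ksector} once for $\hat e_n$ and once for $\hat e_n-1$, we get
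\[|e_n(t)|\le Ct^{-1}\min\{n^2t^{2-\alpha},(n^2t^{2-\alpha})^{-1}\}.\]
So the $e_n$ are bounded in $L^1(0,1)$. Moreover $S=I+J\partial_x^2S$, where $J$ is the fractional integral operator with symbol $k^{-2}=bs^{\alpha-2}+c^2s^{-2}$. Consequently
\begin{equation}\label{wiener}
[Sv]_{l,t}\le C[v]_{l,t},\qquad[Sv-v]_{l,t}\le Ct\,[v]_{l+2,t}.
\end{equation}

For small $\chi$, equation \eqref{inteq} is solved by the series $u=\sum_{p\ge1}U_p$, where $U_1=f\chi$ and $U_p=\sum_{i+j=p}S[\kappa U_iU_j]$. Each $U_p$ is the diagonal of a $p$-linear map built from products and convolutions. By the Catalan recursion, this map is bounded in $[\,\cdot\,]_{4,t}$ by $C^p\prod_i|\chi_i|_t$. The function $w=u-f\chi$ satisfies $w=\kappa u^2+Jw_{xx}$, and $\kappa(x_0)=0$. It therefore suffices to achieve $w_{xx}(x_0,\cdot)=0$.

Let $\varrho(y)=-\frac12\frac{d^3}{dy^3}\bigl(g(x_0+y)+g(x_0-y)\bigr)$. This function is bounded, and it equals $h'''$ on $[0,2\ell]$. The Green's function $e^{-k|x|}/(2k)$ and one integration by parts give
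\[\partial_x^2U_2(x_0,\cdot)=-K*\chi^2,\qquad\hat K(s)=\int_\ell^\infty e^{-yk(s)}\varrho(y)\,dy .\]
By \eqref{wiener}, $U_3=2S[\kappa f\chi\,S[g\chi^2]]$ differs from $2(g^2/f)\chi^3$ by $O(t|\chi|_t^3)$ in $[\,\cdot\,]_{2,t}$. With $\nu=2(g^2/f)''(x_0)=4/\sin x_0$, the condition $w_{xx}(x_0,\cdot)=0$ becomes
\begin{equation}\label{volterra}
\nu\chi^3=K*\chi^2-\mathcal R(\chi),\qquad\mathcal R(\chi)=\sum_{p\ge3}\mathcal R_p(\chi,\dots,\chi).
\end{equation}
The $p$-linear maps $\mathcal R_p$ obey Leibniz' rule, and
\begin{equation}\label{Rp}
|\mathcal R_3(\chi_1,\chi_2,\chi_3)|_t\le Ct\prod_i|\chi_i|_t,\qquad|\mathcal R_p(\chi_1,\dots,\chi_p)|_t\le C^p\prod_i|\chi_i|_t .
\end{equation}

\subsection{The leading order equation}

The function $k$ is positive on $(0,\infty)$, maps the upper half plane into itself, and has $k(0^+)=0$. So it is a Bernstein function, and $e^{-yk}$ is the Laplace transform of a probability measure $\mu_y$ on $[0,\infty)$, with $\mu_y*\mu_{y'}=\mu_{y+y'}$ \cite[Theorems 5.2 and 6.2]{SSV}. Split $K=K_1+K_2$, where
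\[K_1=\int_\ell^{2\ell}\varrho(y)\mu_y\,dy\ge0 .\]
Both $K$ and $K_1$ are smooth functions on $\mathbb R$ that vanish for $t\le0$, because $\Re k\ge\eps|s|^{1-\alpha/2}$ on the line $\Re s=\sigma$.

We claim that $\mathcal K(t)=\int_0^tK_1$ satisfies
\begin{equation}\label{Kbounds}
\exp(-a't^{-N_0})\le\mathcal K(t)\le C\exp(-at^{-N_0}),\qquad0<t\le1,
\end{equation}
with $a,a'>0$. For the upper bound use $\mathcal K(t)\le e^{st}\hat K_1(s)\le Ce^{st-\ell k(s)}$ with $s=\eps t^{-2/\alpha}$ and $\eps$ small. For the lower bound, Markov's inequality gives $\mu_y((t,\infty))\le2yk(1/t)$. Hence $\mu_{2\ell/n}([0,t/n])\ge1/2$ as soon as $n\ge Ct^{-N_0}$, and then $\mathcal K(t)\ge\eps\mu_{2\ell}([0,t])\ge\eps2^{-n}$.

We now solve $\nu\chi_*^3=K_1*\chi_*^2$ by monotone iteration, a standard method for such equations (cf.\ \cite{BO}). The map $\chi\mapsto(\nu^{-1}K_1*\chi^2)^{1/3}$ preserves order and preserves monotonicity in $t$. The function $\mathcal K/\nu$ is a supersolution. For a subsolution take $\underline\chi=\exp(-Mt^{-N_0})$, and fix $\xi\in(0,1)$ with $2(1-\xi)^{-N_0}<3$. By \eqref{Kbounds}, for large $M$ we have $\underline\chi\le\mathcal K/\nu$ and
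\[(K_1*\underline\chi^2)(t)\ge\mathcal K(\xi t)\,\underline\chi((1-\xi)t)^2\ge\nu\underline\chi(t)^3,\qquad0<t\le1.\]
Iterating from $\mathcal K/\nu$ gives a nondecreasing solution $\chi_*$ with
\begin{equation}\label{chistar}
\exp(-Mt^{-N_0})\le\chi_*(t)\le C\exp(-at^{-N_0}).
\end{equation}
Its cube is smooth. Differentiating $\chi_*^3$ and using \eqref{three}, we obtain inductively $|\chi_*^{(m)}|\le C\chi_*^{1-\eps}$ for all $m\ge1$ and $\eps\in(0,1)$.

The kernel $K_2$ is a small perturbation. Since $\chi_*$ is nondecreasing, $\mu_y*\chi_*^2$ is nonincreasing in $y$, and so $\mu_{2\ell}*\chi_*^2\le CK_1*\chi_*^2\le C\chi_*^3$. For $y>2\ell$ this gives
\[(\mu_y*\chi_*^2)(t)\le C\mu_{y-2\ell}([0,t])\,\chi_*(t)^3\le Ce^{1-(y-2\ell)k(1/t)}\chi_*(t)^3 .\]
Integrating in $y$ and using \eqref{Rp}, we find for small $t$ and $0\le\chi\le2\chi_*$ that
\begin{equation}\label{pert}
|K_2*\chi^2|(t)+|\mathcal R(\chi)|(t)\le C\Bigl(\frac1{k(1/t)}+t+\chi_*(t)\Bigr)\chi_*(t)^3=o\bigl(\chi_*(t)^3\bigr).
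\end{equation}

\subsection{The full equation}

Let $\mathcal C$ be the set of smooth functions with
\[\tfrac12\chi_*\le\chi\le2\chi_*,\qquad|\chi^{(m)}|\le C_{m,\eps}\chi_*^{1-\eps}\quad(m\ge1,\ 0<\eps<1)\]
on $(-\infty,T]$. The constants $C_{m,\eps}$ will be chosen below. This set is convex and compact in $C[0,T]$. For $\chi\in\mathcal C$ define $z=\mathcal T\chi$ by $\nu z^3=K*\chi^2-\mathcal R(\chi)$. We have $\frac14\nu\chi_*^3\le K_1*\chi^2\le4\nu\chi_*^3$. So \eqref{pert} gives $\frac12\chi_*\le z\le2\chi_*$ if $T$ is small.

Differentiate the equation for $z$ $m$ times. We denote by $B$ constants that depend only on $m$, $\eps$ and the $C_{i,\eps'}$ with $i<m$.
\begin{itemize}
\item The function $K*\chi^2$ is $O(\chi_*^3)$, and each of its derivatives is bounded uniformly on $\mathcal C$. By \eqref{three}, its $m$th derivative is at most $B\chi_*^{3-\eps}$.
\item By \eqref{Rp}, the terms of $\partial_t^m\mathcal R(\chi)$ that contain $\chi^{(m)}$ sum to at most $C(t+\chi_*)\chi_*^2\,|\chi^{(m)}|_t$, with $C$ independent of $m$.
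\item Each other term of $\partial_t^m\mathcal R_p$ has at most $m$ differentiated factors, all of order below $m$. We estimate these factors with $\eps/m$ in place of $\eps$. The sum of all such terms is at most $B\sum_{p\ge3}p^m(2C)^p\chi_*^{p-\eps}\le B\chi_*^{3-\eps}$, provided $4C\chi_*(T)\le1$.
\item If the required bounds hold for the lower derivatives of $z$, then $|\partial_t^m(z^3)-3z^2z^{(m)}|\le B\chi_*^{3-\eps}$.
\end{itemize}
For small $T$, independent of $m$, it follows that $|z^{(m)}|\le(\frac12C_{m,\eps}+B)\chi_*^{1-\eps}$. We choose $C_{m,\eps}\ge2B$ recursively in $m$, and large enough that $\chi_*\in\mathcal C$. Then $\mathcal T$ maps $\mathcal C$ into itself. It is continuous in the maximum norm, so Schauder's theorem gives a solution $\chi\in\mathcal C$ of \eqref{volterra}. The series for $u$ converges with all its time derivatives, so $u\in\U$, and $u(x_0,t)=f(x_0)\chi(t)$. Together with \eqref{chistar} and Theorem~\ref{th:lin}, this proves the following.

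\begin{theorem}\label{th:counter}
Let $\beta=1$ and $0<\alpha\le1$, and let $\Omega$, $f$ and $\Sigma$ be as above. There are a nonzero $\kappa\in C_c^\infty(0,\pi)$, a time $T>0$ and $\chi\in\U$, vanishing for $t\le0$, with
\[0<\chi(t)\le C\exp(-at^{-N_0})\quad\mbox{on }(0,T]\]
for some $a>0$, such that $F'(0)$ is injective but $F(\kappa)=F(0)$. In particular, the condition $N>N_0$ in Theorem~\ref{th:main} cannot be replaced by $N\ge N_0$.
\end{theorem}

\section{Recovery of $\kappa$ from a single point}\label{sec:point}

We now drop \eqref{sep} and \eqref{rank} and treat all models on a finite interval $(0,T)$. Fix $x_0\in\Omega$ and assume $c_0\in C(\overline\Omega)$. Let $\dist(x,y)$ be the infimum of $\int(c/c_0)\,|dx|$ over paths in $\Omega$ from $x$ to $y$. The front speed is
\[
c_\infty=c\ \mbox{ for {\sc cwch} with }\beta=0,\qquad c_\infty=\sqrt{b_1/b_2}\ \mbox{ for {\sc fz} with }\alpha_1=\alpha_2,
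\]
and $c_\infty=\infty$ otherwise. Whenever \eqref{factor} holds, $k(s)/s\to1/c_\infty$ as $s\to\infty$. Put
\[\tau(x)=\dist(x,x_0)/c_\infty,\qquad T_0=\sup_\Omega\tau .\]
In this section the supremum defining $|v|_{m,t}$ is taken only over the cone $\{(x,t'):t'+\tau(x)\le t\}$. For $s>\sigma$ define $G_s\in L^2(\Omega)$ by $s^2(\omega(\A,s)^{-1}v)(x_0)=\int_\Omega G_sv\,dx$.

\begin{lemma}\label{lem:cone}
(a) The estimates \eqref{three}, and hence Lemma~\ref{lem:cubic}, hold for the cone norms.

(b) For every compact $Q\subset\Omega$ and every $\eps>0$, we have $G_s\ge e^{-s(\tau+\eps)}$ a.e.\ on $Q$ for all large $s$.
\end{lemma}

\begin{proof}
(a) The product and interpolation estimates hold for each $x$ separately. Only the bound for $S$ with $c_\infty<\infty$ needs proof. Let the supports of $v,\varphi\in L^2(\Omega)$ be at distance $\rho$. The equation $z_{tt}+\A z=0$ has unit speed of propagation in our metric, so
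\[\langle(k^2+\A)^{-1}v,\varphi\rangle=\int_\rho^\infty e^{-ky}\langle\A^{-1/2}\sin(y\A^{1/2})v,\varphi\rangle\,dy=O(e^{-\rho k}).\]
Thus the Laplace transform of $\langle E(t)v,\varphi\rangle$ is $O(e^{-s\rho/c_\infty+o(s)})$ as $s\to\infty$. This forces the function to vanish for $t<\rho/c_\infty$. Hence $Sv(x,t')$ depends only on the values of $v$ at points $(y,t'')$ with $\dist(x,y)\le c_\infty(t'-t'')$. By the triangle inequality these points lie in every cone that contains $(x,t')$. The bound on $E$ now gives the estimate.

(b) Let $\Gamma_k\ge0$ be the Green's function of $k^2+\A$ with pole $x_0$. Testing its equation with a cut-off function shows that its integral over any fixed ball around $x_0$ is at least $C^{-1}k^{-2}$ for $k\ge1$. On a ball $B(y,R)\subset\Omega$ where $c/c_0\le\nu$, it is a supersolution of $-\triangle+k^2\nu^2$. So $\Gamma_k(y)$ is at least $e^{-k\nu R}$ times the mean of $\Gamma_k$ over that ball.

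Given $x\in Q$, choose closely spaced points $x_0,x_1,\dots,x_n=x$ on an almost shortest path, and small balls $B_i=B(x_i,\rho)$. Then
\[\inf_{B_i}\Gamma_k\ge C^{-1}e^{-k\nu_i(|x_i-x_{i-1}|+2\rho)}\int_{B_{i-1}}\Gamma_k,\]
where $\nu_i$ is the maximum of $c/c_0$ near $x_i$ and $C$ is independent of $k$. Iterating this and covering $Q$ by finitely many balls, we get $\Gamma_k\ge e^{-k(\dist(\cdot,x_0)+\eps)}$ on $Q$ for large $k$. This proves (b) when \eqref{factor} holds.

For $0<\beta<1$, Cauchy's formula in $\lambda$ gives
\[
\frac1{\omega(\lambda,s)}=\frac1\pi\int_0^\infty\frac{bs^\alpha y^\beta\sin\pi\beta}{|s^2-c^2y+bs^\alpha y^\beta e^{i\pi\beta}|^2}\,\frac{dy}{\lambda+y}.
\]
Keeping only $1\le y\le2$, we obtain $G_s\ge C^{-1}s^{\alpha-2}\Gamma_{\sqrt2}\ge C^{-1}s^{\alpha-2}$ on $Q$.
\end{proof}

We build the excitation from pulses whose arrival times at $x_0$ are $t_n=T_0+2^{-n}$, the earlier ones being much weaker. Fix $\chi\in C^\infty(\mathbb R)$ with $0\le\chi\le1$ and support $[0,1]$. Then $\widehat{\chi^2}(s)=e^{-o(s)}$ as $s\to\infty$. Take a countable family of functions $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$ whose span is dense in $L^1(\Omega)$. Let $(\varphi_n)_{n\ge1}$ list each member infinitely often. Choose smooth $\tau_n$ with $\tau-2^{-n-1}\le\tau_n\le\tau$.

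By Lemma~\ref{lem:cone}(b) there is $s_n\ge\sigma+1$ such that
\[W_n:=\frac1n\,\widehat{\chi^2}(s_n)\,G_{s_n}\,e^{s_n(\tau_n+2^{-n})}\ge1\quad\mbox{on }\operatorname{supp}\varphi_n .\]
Approximating $(\varphi_n/W_n)^{1/2}$, we find $f_n\in C_c^\infty(\Omega)$ with $0\le f_n\le1$ and $\|W_nf_n^2-\varphi_n\|_{L^1}\le1/n$. Set
\begin{equation}\label{pulses}
v_n(x,t)=f_n(x)\,\chi(t-t_n+\tau_n(x)),\qquad u_0=\sum_{n\ge1}\eps_nv_n .
\end{equation}
The amplitudes are any positive numbers with
\[\eps_1\le\tfrac12,\qquad\eps_{n+1}\le\eps_n^2,\qquad\eps_n\le e^{-2s_nt_{n-1}},\qquad\eps_n\|v_n\|_{C^n}\le2^{-n}.\]
Then $u_0$ is smooth and vanishes for $t\le0$. The pulse $v_j$ vanishes on the cone $t+\tau(x)\le t_j$, and its time derivatives are bounded uniformly in $j$. For $t_{n-1}<T$ we therefore have
\[|u_0|_{0,t_{n-1}}\le2\eps_n,\qquad|u_0^2-\eps_n^2v_n^2|_{5,t_{n-1}}\le C\eps_n^3 .\]

Suppose that $T>T_0$ and that $\kappa,\tilde\kappa$ give the same trace at $x_0$. Put $y_n=S[(\kappa-\tilde\kappa)v_n^2](x_0,\cdot)$. For large $n$, Lemma~\ref{lem:cubic} in the cone norms gives $|y_n(t)|\le C\eps_n^{1/2}$ for $0\le t\le t_{n-1}$. Also $|y_n(t)|\le Ce^{\sigma t}$ for all $t$, and $y_n=0$ for $t\le0$. The constants do not depend on $n$, so
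\[|\hat y_n(s_n)|\le C\eps_n^{1/2}+Ce^{-s_nt_{n-1}}\le Ce^{-s_nt_{n-1}} .\]
On the other hand, the definition of $W_n$ gives
\[\hat y_n(s_n)=n\,e^{-s_nt_{n-1}}\int_\Omega W_nf_n^2\,(\kappa-\tilde\kappa)\,dx .\]
Hence $\int_\Omega\varphi_n(\kappa-\tilde\kappa)\,dx=O(1/n)$. Every member of the family occurs infinitely often, so $\kappa=\tilde\kappa$.

Conversely, let $T<T_0$ and let $\kappa$ be supported in the nonempty open set $\{\tau>T\}$. Whatever the excitation, Lemma~\ref{lem:cone}(a) gives $S[\kappa u^2](x_0,t)=0$ for $t\le T$. So $\kappa$ has the same trace as the zero coefficient.

\begin{theorem}\label{th:point}
Consider any {\sc cwch} or {\sc fz} model, with $c_0\in C(\overline\Omega)$ and $x_0\in\Omega$. The excitation \eqref{pulses} has the following property for every $T>T_0$. If $\kappa,\tilde\kappa\in L^\infty(\Omega)$ have solutions $u,\tilde u\in\U$ with $u(x_0,t)=\tilde u(x_0,t)$ for $0<t<T$, then $\kappa=\tilde\kappa$ almost everywhere. For $T<T_0$, no excitation allows the trace at $x_0$ to detect a coefficient supported in $\{\tau>T\}$.
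\end{theorem}

The amplitudes $\eps_n$ can be taken as small as we wish. Outside the case \eqref{degenerate}, Proposition~\ref{prop:exist} then provides the solutions on a given interval $(0,T)$ for all $\kappa$ in a given ball of $L^\infty(\Omega)$. Thus $F$ is defined and injective on that ball.

\end{document}
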